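# Equal Prices for *Neighboring* Buyers: The Approximation Threshold of Inequity Aversion Pricing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller may charge different prices to different buyers, but neighbors in a network must pay similar prices unless one of them goes unserved. With prices $1,\dots,k$, the best known approximation ratio for the seller's problem was $H_k-\frac12$, where $H_k$ is the $k$th harmonic number. Whether a constant ratio is possible was open. We show that the threshold is $H_k/2+o(1)$. Using the best two prices attains it, and any ratio below $H_k/2$ is as hard as beating the factor two for vertex cover. We also give matching bounds for networks of bounded degree and for arbitrary revenue functions.

## Introduction

> "It shall be unlawful for any person engaged in commerce… to discriminate in price between different purchasers of commodities of like grade and quality…"
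>
> —Robinson–Patman Act, 15 U.S.C. §13(a)

Limits on price discrimination are often local. A supplier must treat two retailers alike when they compete with each other. A consumer resents a discount when it goes to a friend. In either case the seller has a way out: it can decline to serve someone, and the comparisons involving that buyer disappear.

Alon, Mansour, and Tennenholtz (2013) formalized this problem, now called *inequity aversion pricing*. Buyers are the vertices of a network, and each edge bounds the price difference between its endpoints if both are served. The seller chooses whom to serve and what to charge. With prices $1,\dots,k$, the best uniform price earns a $1/H_k$ fraction of the optimal revenue. Amanatidis et al. (2021) improved the ratio to $H_k-\frac12$ and proved that the problem is APX-hard. This left a gap between a constant and $\ln k$. Can an efficient seller secure a constant share of the optimal revenue? If not, how much better than a uniform price can it do?

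We answer both questions. No constant share is possible unless $\mathsf P=\mathsf{NP}$, and the best efficient guarantee is asymptotically twice that of a uniform price.

Our lower bounds use the mechanism that Gentile Passaro, Kojima, and Pakzad-Hurson (2023) identified in laws requiring equal pay for similar work. Those laws compare only workers from different groups. But if a firm employs both groups, the pairwise comparisons chain together and force one wage on its entire workforce. A firm that wants to tailor wages must therefore segregate, and a segregated firm is not constrained at all.

We place a group of buyers at every vertex of an arbitrary graph and require equal prices between adjacent groups. The same chaining shows that the seller can tailor prices within a group only by abandoning every adjacent group. The groups in which it discriminates thus form an independent set. Discrimination multiplies a group's revenue by up to $H_k$, so a good pricing reveals a large independent set. Finding such a set is hard even when one covers almost half of the graph. This gives the bound $H_k/2$.

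We then show that the factor one half is real. Given any two prices, the best way to use them can be found by a minimum cut. We prove that some pair of widely separated prices collects almost the sum of what each would collect from an optimal solution. Trying all pairs gives the ratio $H_k/2+o(1)$. Extending the pair to a geometric ladder gives $(\frac12+o(1))\ln\Delta$ on networks of maximum degree $\Delta$, whatever the range of prices. This is also optimal under the Unique Games Conjecture.

A reader may ask how much of this rests on recent or unproved results. The algorithms and reductions are unconditional. Published theorems alone make the reductions yield NP-hardness below $(1-1/\sqrt2)H_k$, which determines the order of growth. The sharp constant $\frac12$ uses the factor-two hardness of vertex cover. That hardness follows from the Unique Games Conjecture (Khot and Regev, 2008) and is proved outright in a recent preprint (OpenAI, 2026a).

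### Related Literature

Alon et al. (2013) solve the problem exactly when every buyer must be served or the network has bounded treewidth. They also give a $(\Delta+1)$-approximation. Amanatidis et al. (2021) is the closest work and, to our knowledge, the state of the art. Besides the results above, they show that a uniform price has ratio at most $H_n$ with $n$ buyers. They also show that the problem is polynomial with two prices and NP-hard with three. Our two-price subroutine is theirs, as is the equal-revenue population used below. They apply the subroutine to the two lowest prices. Our gain comes from applying it to prices that are far apart.

Gentile Passaro et al. (2023) study competing firms and do not consider computation. We borrow the transitivity argument behind their segregation result, but none of their theorems.

Several standard tools also appear. The ratio $k/2$ parallels Hochbaum's (1983) bound for independent sets in $k$-colored graphs. The ladder uses shifting in the manner of Hochbaum and Maass (1985). We amplify gaps with the graph products of Alon et al. (1995), and we reduce degrees by sampling edges as in Austrin, Khot, and Safra (2011).

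## 1 Fixed Price List

### 1.1 Model Description

A seller faces a finite set of buyers, who are the vertices of an undirected network. Prices come from a list $\mathcal P=\{p_1<\dots<p_k\}$ of positive integers, with $k\ge2$. Each ordered pair $(u,v)$ of neighbors has an integer *tolerance* $\alpha(u,v)\ge0$. Each buyer $v$ has a revenue function $R_v:\mathcal P\to\mathbb Z_{\ge0}$.

A *pricing* $x$ assigns each buyer a price in $\mathcal P$ or the symbol $\bot$, meaning that she is not served. It is *feasible* if
$$x_u-x_v\le\alpha(u,v)\quad\text{for all served neighbors }u,v.$$
Its revenue is the sum of $R_v(x_v)$ over served buyers, and $\mathrm{OPT}$ is the largest feasible revenue. A *$\rho$-approximation* is a polynomial-time algorithm that returns a feasible pricing with revenue at least $\mathrm{OPT}/\rho$.

A buyer is *single-valued* if she has a value $\mathrm{val}(v)$, with $R_v(p)=p$ for $p\le\mathrm{val}(v)$ and $R_v(p)=0$ otherwise. In the *standard model*, all buyers are single-valued and $\mathcal P=\{1,\dots,k\}$. For a general list, put $p_0=0$ and
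$$H(\mathcal P)=\sum_{i=1}^k\frac{p_i-p_{i-1}}{p_i}.$$
In the standard model $H(\mathcal P)=H_k$.

**Remark 1.** With zero tolerances, the model also describes an employer under an equal pay law. Let prices be the employer's margins on equally productive workers with different reservation wages. Link two workers if their jobs are similar and their groups differ. With only two groups the network is bipartite, and hiring just the more profitable side is a 2-approximation. Our lower bounds therefore concern settings with many groups.

### 1.2 Results

#### 1.2.1 Segregation and lower bounds

A *population* $\mathcal C$ is a finite list $R_1,\dots,R_m$ of revenue functions, not all zero. Its revenues under uniform and individual prices are
$$U=\max_{p}\sum_{c=1}^mR_c(p),\qquad W=\sum_{c=1}^m\max_pR_c(p).$$

**Observation 1.**

1. *For every $\mathcal P$ there is a single-valued population with $W/U=H(\mathcal P)$.*
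2. *With arbitrary revenue functions there is a population with $W/U=k$.*
3. *For every $K$, the population $\mathcal C_K$ with values $\lfloor K/c\rfloor$, $c=1,\dots,K$, and prices $1,\dots,K$ has $U=K$ and $K(H_K-1)\le W\le KH_K$.*

For Part 1, let $Q=\prod_ip_i$, and let exactly $Q/p_i$ buyers have value at least $p_i$, with all values in $\mathcal P$. Every price earns $Q$, and $W=QH(\mathcal P)$. For Part 2, let buyer $c$ yield one unit at price $p_c$ and nothing at other prices. For Part 3, exactly $\lfloor K/p\rfloor$ buyers accept price $p$.

For a graph $G$, write $|G|$ for its number of vertices and $\mathrm{is}(G)$ for the size of its largest independent set. The market $M(G,\mathcal C)$ has one copy of $\mathcal C$, called a *group*, at each vertex of $G$. Two buyers are neighbors exactly when their groups are adjacent in $G$. All tolerances are zero. In particular, no constraint links two members of the same group.

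**Proposition 1.** *In $M(G,\mathcal C)$:*

1. *$\mathrm{OPT}\ge\mathrm{is}(G)\,W$.*
2. *Under any feasible pricing, the set $I$ of groups charged at least two distinct prices is independent in $G$, and the revenue is at most $|G|\,U+|I|\,W$.*

Proposition 1 converts independent sets into revenue and back. We combine it with two known results.

**Fact 1** (OpenAI, 2026a; under the Unique Games Conjecture, Khot and Regev, 2008). *For every constant $c<2$, approximating minimum vertex cover within $c$ is NP-hard.*

**Fact 2** (Khot, Minzer, and Safra, 2017, 2023; Dinur et al., 2018). *For every $\delta>0$, it is NP-hard to distinguish $\mathrm{is}(G)\ge(1-1/\sqrt2-\delta)|G|$ from $\mathrm{is}(G)\le\delta|G|$.*

**Proposition 2.** *Fix $\mathcal P$ and $\mathcal C$. Suppose there is a $\rho$-approximation for the markets $M(G,\mathcal C)$.*

1. *If $\rho<W/(2U)$, then minimum vertex cover can be approximated within a constant smaller than 2.*
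2. *If $\rho<(1-1/\sqrt2)\,W/U$, then $\mathsf P=\mathsf{NP}$.*

Part 2 and Observation 1 already rule out any constant ratio that is independent of $k$ in the standard model, unless $\mathsf P=\mathsf{NP}$.

#### 1.2.2 Two prices suffice

The *two-price algorithm* computes, for each pair of prices, the best feasible pricing that uses only those prices and $\bot$. It returns the best of these pricings.

**Proposition 3.** *The two-price algorithm runs in polynomial time. Its ratio is at most:*

1. *$\frac12H_k+2H_k\,k^{-1/4}$ in the standard model, and also at most $H_k-\frac7{12}$ there when $k\ge3$;*
2. *$\frac12H(\mathcal P)\big(1+e^{1-H(\mathcal P)/2}\big)$ for single-valued buyers, any price list, and zero tolerances;*
3. *$k/2$ for arbitrary revenue functions, price lists, and tolerances.*

The second bound in Part 1 shows that the algorithm improves on $H_k-\frac12$ for every $k\ge3$.

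The difficulty in Part 1 is that an optimal pricing may climb gradually along the network. Rounding it to two levels then violates tolerances. We avoid this by dropping the buyers in a middle range of prices and slightly lowering the high price. Both changes cost little when the two prices are far apart.

Call the infimum of the achievable ratios the *approximation threshold*. Observation 1, Fact 1, and Propositions 2 and 3 together give our main result.

**Proposition 4.** *Assume $\mathsf P\ne\mathsf{NP}$, and fix the price list.*

1. *In the standard model, the threshold lies between $\frac12H_k$ and $\frac12H_k+2H_kk^{-1/4}$. It therefore equals $\frac12H_k+o(1)$ as $k\to\infty$.*
2. *For single-valued buyers and zero tolerances, the threshold equals $\frac12H(\mathcal P)+o(1)$ as $H(\mathcal P)\to\infty$.*
3. *For arbitrary revenue functions, the threshold equals $k/2$ for every $k\ge2$.*

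The lower bounds need only zero tolerances, while the upper bounds in Parts 1 and 3 allow any tolerances. In those two models, permitting unequal or asymmetric price differences does not move the threshold, apart from the $o(1)$ term.

## 2 Unbounded Prices

### 2.1 Model Description

Buyers are now single-valued, with positive integer values written in binary. The seller may charge any positive integer. Feasibility is as before. A guarantee in terms of $k$ may now be very weak, so we measure performance by the number of buyers $n$ and a bound $\Delta\ge3$ on the degrees of the network.

### 2.2 Results

A buyer has at most $\Delta$ neighbors. Dropping all of them is cheap if they pay much less than a $1/\Delta$ fraction of her price. On a ladder of prices with ratio slightly above $\sqrt\Delta$, only conflicts between consecutive rungs therefore matter. Those conflicts form a bipartite graph and can be resolved exactly.

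**Proposition 5.** *There is an approximation algorithm with ratio $\frac12\ln\Delta+\frac12\ln\ln\Delta+O(1)$. In particular, its ratio is at most $(\frac12+o(1))\ln n$.*

The previous bounds were $\Delta+1$ and $H_n$. The next result shows that the dependence on $\Delta$ is asymptotically optimal and that the dependence on $n$ is nearly so.

**Proposition 6.** *Fix $\varepsilon\in(0,\frac12)$. The following hold even with zero tolerances and values at most $n$.*

1. *There is no $(\ln n)^{1-\varepsilon}$-approximation unless $\mathsf P=\mathsf{NP}$.*
2. *Assume the Unique Games Conjecture. For every sufficiently large $\Delta$, there is no $(\frac12-\varepsilon)\ln\Delta$-approximation on networks of maximum degree at most $\Delta$ unless $\mathsf{NP}\subseteq\mathsf{BPP}$.*

A proof of the conjecture assumed in Part 2 has been announced (OpenAI, 2026b).

## 3 Conclusion

Equal treatment across groups makes price discrimination within a group conditional on excluding that group's neighbors. Choosing whom to exclude is then an independent set problem, and this determines the approximability of inequity aversion pricing. An efficient seller can asymptotically double the guarantee of a uniform price and can do no better.

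Three finer questions remain. We do not determine the exact threshold of the standard model for each small $k$. In terms of $n$ alone, our bounds differ by a factor $(\ln n)^{o(1)}$. For irregular price lists with positive tolerances, the threshold is located only between $H(\mathcal P)/2$ and the uniform-price ratio $H(\mathcal P)$.

## Appendix A: Proofs

### Proof of Proposition 1

**Proof of Part 1.** Serve only the groups in a maximum independent set, and charge each member her revenue-maximizing price. No two served buyers are neighbors, so the pricing is feasible.

**Proof of Part 2.** Suppose two members of a group pay different prices. A served buyer in an adjacent group would have to pay the same price as each of them, which is impossible. Thus no one in an adjacent group is served, and $I$ is independent.

A group outside $I$ faces at most one price and yields at most $U$. A group in $I$ yields at most $W$. ∎

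### Proof of Proposition 2

**Proof of Part 1.** Write $\tau$ for the minimum size of a vertex cover. Given a graph $G_0$, the algorithm of Nemhauser and Trotter (1975) finds in polynomial time a vertex set $C$ and an induced subgraph $G$, disjoint from $C$, with three properties:

- Adding $C$ to any vertex cover of $G$ gives a vertex cover of $G_0$.
- $\tau(G_0)=|C|+\tau(G)$.
- $\tau(G)\ge|G|/2$.

It thus suffices to approximate $\tau(G)$ within a constant below 2.

Since $W/(2\rho)>U$, there is a constant $\eta\in(0,\frac12)$ with
$$(\tfrac12-\eta)\,W/\rho\ \ge\ U+\eta W.$$
Run the $\rho$-approximation on $M(G,\mathcal C)$. Take the independent set $I$ from Proposition 1 and output its complement in $G$. There are two cases.

First, suppose $\mathrm{is}(G)<(\frac12-\eta)|G|$. Then $\tau(G)>(\frac12+\eta)|G|$, so every vertex cover is within a factor $2/(1+2\eta)$ of the minimum.

Second, suppose $\mathrm{is}(G)\ge(\frac12-\eta)|G|$. Both parts of Proposition 1 give
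$$|G|\,U+|I|\,W\ \ge\ (\tfrac12-\eta)|G|\,W/\rho\ \ge\ |G|\,U+\eta|G|\,W.$$
Hence $|I|\ge\eta|G|$, and the output has size at most $(1-\eta)|G|\le2(1-\eta)\tau(G)$.

**Proof of Part 2.** By Proposition 1, the two cases of Fact 2 give, respectively,
$$\mathrm{OPT}\ge(1-1/\sqrt2-\delta)|G|\,W\qquad\text{and}\qquad\mathrm{OPT}\le|G|\,(U+\delta W).$$
For small $\delta$, the ratio of these bounds exceeds $\rho$. The algorithm then distinguishes the cases. ∎

### Proof of Proposition 3

We first recall the subroutine of Amanatidis et al. (2021). For prices $a<b$, form a graph with vertices $(v,a)$ and $(v,b)$ for each buyer $v$, weighted by $R_v(a)$ and $R_v(b)$. Join $(u,b)$ to $(v,a)$ if $u=v$, or if $u,v$ are neighbors and $\alpha(u,v)<b-a$. The independent sets of this graph are exactly the feasible pricings that use only $a$, $b$, and $\bot$. The graph is bipartite, so a minimum cut finds a maximum-weight independent set.

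Let $A$ be the revenue of the two-price algorithm, and let $x$ be an optimal pricing.

**Proof of Part 3.** Choose a pair of prices uniformly at random, and drop every buyer whose price under $x$ is outside the pair. This preserves feasibility. Each served buyer is retained with probability $2/k$, so $A\ge2\,\mathrm{OPT}/k$.

**Preparation for Parts 1 and 2.** We may assume $x_v\le\mathrm{val}(v)$ for all served $v$, since other buyers can be dropped at no loss. Let $N_i$ count the served buyers with $x_v\ge p_i$. Charging these buyers $p_i$ and dropping the rest is feasible, so
$$p_iN_i\le A\quad\text{for all }i.\tag{A1}$$

Put $h_i=\sum_{l\le i}(p_l-p_{l-1})/p_l$, with $h_0=0$ and $H=h_k$. Define $q(y)=i$ for $y\in(h_{i-1},h_i]$. Then
$$\mathrm{OPT}=\sum_{i=1}^k(p_i-p_{i-1})N_i=\int_0^Hp_{q(y)}N_{q(y)}\,dy=\int_0^{H/2}\big(p_iN_i+p_jN_j\big)\,dy,\tag{A2}$$
where, in the last integral, $i=q(y)$ and $j=q(y+H/2)$. For these indices, $i\le j$ and
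$$\frac H2<h_j-h_{i-1}\le1+\sum_{l=i+1}^j\Big(1-\frac{p_{l-1}}{p_l}\Big)\le1+\ln\frac{p_j}{p_i}.$$
Therefore
$$p_i/p_j\le e^{1-H/2}.\tag{A3}$$

**Proof of Part 2.** Let $i<j$. Charge $p_j$ to buyers with $x_v\ge p_j$, charge $p_i$ to buyers with $p_i\le x_v<p_j$, and drop the rest. Served neighbors had equal prices under $x$, so they still do. Thus $A\ge p_jN_j+p_i(N_i-N_j)$, and (A1) gives
$$p_iN_i+p_jN_j\le A+p_iN_j\le A\,(1+p_i/p_j).$$
For $i=j$, the resulting bound follows directly from (A1). Substituting it and (A3) into (A2) proves the claim.

**Proof of Part 1.** Here $p_i=i$. Let $i<j$ and $c=\lfloor\sqrt{ij}\rfloor$, so that $i\le c<j$. Define a new pricing as follows:

- Buyers with $i\le x_v\le c$ pay $i$.
- Buyers with $x_v\ge j$ pay $j-c+i$.
- All other buyers are dropped.

Both prices belong to the list, and no retained buyer's price rises. Suppose $u$ pays the higher price and her neighbor $v$ pays the lower one. Their new price difference is
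$$j-c\le x_u-x_v\le\alpha(u,v).$$
All other constraints hold because tolerances are nonnegative. The pricing is therefore feasible, and
$$A\ge i(N_i-N_{c+1})+(j-c+i)N_j\ge iN_i+jN_j-iN_{c+1}-cN_j.$$
By (A1), we have $iN_{c+1}\le iA/(c+1)\le A\sqrt{i/j}$ and $cN_j\le cA/j\le A\sqrt{i/j}$. Hence
$$iN_i+jN_j\le A\big(1+2\sqrt{i/j}\big).$$
This also holds for $i=j$, by (A1).

Since $H=H_k\ge\ln k$, inequality (A3) gives $\sqrt{i/j}\le\sqrt e\,k^{-1/4}$ throughout the last integral in (A2). We obtain
$$\mathrm{OPT}\le\tfrac12H_k\big(1+2\sqrt e\,k^{-1/4}\big)A\le\big(\tfrac12H_k+2H_kk^{-1/4}\big)A.$$

For the second bound, let $k\ge3$. Capping all prices at a common level preserves feasibility. Cap $x$ at 3, and let $n_l$ be the number of buyers who then pay $l$. We can next cap at 2, drop the buyers who pay 2, or drop the buyers who pay 1. These three pricings show that
$$A\ge n_1+2n_2+2n_3,\qquad A\ge n_1+3n_3,\qquad A\ge2n_2+3n_3.$$
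Adding them with weights $3,1,1$ gives
$$5A\ge4(n_1+2n_2+3n_3)=4(N_1+N_2+N_3).$$
Bounding each remaining $N_i$ by (A1) yields
$$\mathrm{OPT}\le\big(\tfrac54+H_k-H_3\big)A=\big(H_k-\tfrac7{12}\big)A.\qquad∎$$

### Proof of Proposition 5

Tolerances and values are integers. Rounding positive real prices up to integers therefore preserves feasibility and every sale, and does not reduce revenue. So we may work with positive rational prices.

Let $\theta=1/\lceil\ln\Delta\rceil$ and $\gamma=1+\theta$. Let $h$ be the least positive integer with
$$\gamma^{4h}\ge4(\Delta+1)/\theta,$$
and put $L=\gamma^{2h}\ge2$. For integers $j>-h$, define $\pi_j=(1-\gamma^{-h})\gamma^j$. For each residue $r$ modulo $2h$, *ladder $r$* consists of the prices $\pi_j$ with $j\equiv r\pmod{2h}$. Consecutive rungs have ratio $L$.

**Step 1: Some ladder supports a good pricing.** Let $x$ be optimal, with $x_v\le\mathrm{val}(v)$ for all served $v$. For each such $v$, let $\ell\ge0$ satisfy $\gamma^\ell\le x_v<\gamma^{\ell+1}$.

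Given $r$, at most one index $j\equiv r$ satisfies $\ell-h<j\le\ell$. Charge $v$ the price $\pi_j$ if this index exists, and drop her otherwise. A buyer charged $\pi_j$ satisfies
$$\pi_j\le\gamma^j\le x_v<\gamma^{j+h}.$$
Suppose neighbors $u,v$ receive indices $j'>j$. Then $j'\ge j+2h$, and
$$\alpha(u,v)\ge x_u-x_v>\gamma^{j'}-\gamma^{j'-h}=\pi_{j'}\ge\pi_{j'}-\pi_j.$$
The new pricing is thus feasible.

Summed over the $2h$ ladders, the payments of $v$ are
$$(1-\gamma^{-h})\sum_{l=0}^{h-1}\gamma^{\ell-l}=\frac{(1-\gamma^{-h})^2\gamma^{\ell+1}}{\theta}\ge\frac{(1-\gamma^{-h})^2x_v}{\theta}.$$
Hence some ladder supports a feasible pricing with revenue at least
$$\frac{(1-\gamma^{-h})^2}{2h\theta}\,\mathrm{OPT}.$$

**Step 2: Each ladder can be optimized almost exactly.** Fix a ladder $r$. An *offer* is a pair $(v,j)$ such that $\pi_j$ is on the ladder and $\pi_j\le\mathrm{val}(v)$. Its weight is $\pi_j$.

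Offers $(u,j')$ and $(v,j)$ with $j'>j$ *conflict* if $u=v$, or if $u,v$ are neighbors and $\alpha(u,v)<\pi_{j'}-\pi_j$. Conflict-free sets of offers are exactly the feasible pricings on the ladder in which every served buyer buys.

Consider only conflicts between consecutive rungs. They form a bipartite graph, with sides given by the parity of $(j-r)/(2h)$. Compute a maximum-weight independent set $S$ in this graph. Its weight is at least the best revenue on the ladder.

Now delete every offer in $S$ that conflicts with a higher offer in $S$. What remains is conflict-free. An offer of weight $\pi$ causes deletions only at least two rungs below it, and at most $\Delta+1$ on each rung. The weight it deletes is at most
$$(\Delta+1)\,\pi\sum_{l\ge2}L^{-l}\le\frac{2(\Delta+1)\pi}{L^2}\le\frac{\theta\pi}{2}.$$
So at least a $1-\theta/2$ fraction of the weight of $S$ remains.

**Step 3: The ratio.** Apply Step 2 to every ladder and return the best pricing, rounded up. The number of offers and the bit lengths of their weights are polynomial in the input size. The ratio is at most
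$$\frac{2h\theta}{(1-\theta/2)(1-\gamma^{-h})^2}.$$
We have $\gamma^{-h}\le\min\{\frac12,\Delta^{-1/4}\}=O(\theta)$ and $\theta=(1+O(\theta))\ln\gamma$. By the minimality of $h$,
$$4h\ln\gamma\le\ln\Delta+\ln\ln\Delta+O(1).$$
Since $\theta\ln\Delta\le1$, the ratio is at most $\frac12\ln\Delta+\frac12\ln\ln\Delta+O(1)$. ∎

### Proof of Proposition 6

**Proof of Part 1.** Choose $\delta\le1/25$ so small that $\ln5/\ln(1/(2\delta))\le\varepsilon/2$. By Fact 2, it is NP-hard to distinguish $\mathrm{is}(G)\ge m/4$ from $\mathrm{is}(G)\le\delta m$, where $m=|G|$. We may assume that $m$ is large.

For a constant $D=D(\delta)$, one can construct in polynomial time a $D$-regular multigraph on the vertices of $G$ whose nontrivial normalized eigenvalues have absolute value at most $\delta$ (Arora and Barak, 2009, Chapters 21–22). Let $B$ be its normalized adjacency matrix, and let $J$ have all entries $1/m$. Then $\|B-J\|\le\delta$.

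Let $t$ be the least odd positive integer with $(2\delta)^{t-1}\le1/\ln m$. Then
$$t=O(\ln\ln m)\qquad\text{and}\qquad5^t\le125(\ln m)^{\varepsilon/2}.$$
Define a graph $G'$ whose vertices are the $mD^{t-1}$ walks $(v_1,\dots,v_t)$ in the multigraph. Two walks are adjacent if, for some $i$, their $i$th vertices are adjacent in $G$.

For vertex sets $X_1,\dots,X_t$, let $\Pi_i$ be the coordinate projection onto $X_i$. The fraction of walks with $v_i\in X_i$ for every $i$ is
$$\tfrac1m\big\langle\mathbf 1,\ \Pi_1B\,\Pi_2B\cdots B\,\Pi_t\mathbf 1\big\rangle.\tag{A4}$$

First, suppose $\mathrm{is}(G)\le\delta m$. The $i$th vertices of the walks in an independent set of $G'$ form an independent set $X_i$ of $G$. Therefore
$$\|\Pi_iB\,\Pi_{i+1}\|\le\|\Pi_iJ\,\Pi_{i+1}\|+\delta\le2\delta.$$
By (A4), $\mathrm{is}(G')\le(2\delta)^{t-1}|G'|\le|G'|/\ln m$.

Second, suppose $G$ has an independent set $X$ with $|X|\ge m/4$. Let $\Pi$ be its projection and let $z=\mathbf 1_X/\sqrt{|X|}$. Then $\langle z,\Pi B\Pi z\rangle\ge\frac14-\delta\ge\frac15$. Since $t-1$ is even, the spectral theorem and Jensen's inequality give
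$$\langle z,(\Pi B\Pi)^{t-1}z\rangle\ge5^{-(t-1)}.$$
The walks that stay in $X$ are independent in $G'$, so (A4) gives $\mathrm{is}(G')\ge5^{-t}|G'|$.

Now consider $M(G',\mathcal C_m)$. It has $n=m^2D^{t-1}\le m^3$ buyers. By Proposition 1 and Observation 1, the two cases give, respectively,
$$\mathrm{OPT}\le|G'|\,m\Big(1+\frac{H_m}{\ln m}\Big)\le3|G'|\,m\qquad\text{and}\qquad\mathrm{OPT}\ge5^{-t}|G'|\,m\,(H_m-1).$$
The ratio of these bounds is $\Omega((\ln n)^{1-\varepsilon/2})$, which exceeds $(\ln n)^{1-\varepsilon}$ for large $m$.

**Proof of Part 2.** We use the following result of Austrin et al. (2011); see Manurangsi (2019) for the unweighted form.

**Fact 3.** *Fix $q\in(0,\frac12)$ and $\zeta>0$. Let $X,Y$ be standard Gaussians with correlation $-q/(1-q)$. Let $\Gamma(\mu)=\Pr[X\le s,\ Y\le s]$, where $s$ satisfies $\Pr[X\le s]=\mu$. Under the Unique Games Conjecture, it is NP-hard to distinguish:*

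- *Yes: $\mathrm{is}(G)\ge(q-\zeta)|G|$.*
- *No: every set of $\mu|G|$ vertices, for every $\mu$, spans at least a $\Gamma(\mu)-\zeta$ fraction of the edges.*

Fix a small $\eta>0$. Put $q=\frac12-\eta$ and $\delta=\eta/(1+\ln\Delta)$.

There is a constant $C=C(\eta)$ such that $\Gamma(\delta)\ge\delta^C$ for all large $\Delta$. Indeed, the relevant $s$ satisfies $|s|\le\sqrt{2\ln(1/\delta)}$. On the unit square $[s-1,s]^2$, the joint density of $(X,Y)$ is at least $\exp(-O_\eta((|s|+1)^2))$.

Apply Fact 3 with $\zeta=\min\{\eta,\delta^C/2\}$, and write $m=|G|$. Put
$$D=\lceil2\delta^{-C}\rceil,\qquad d=\lceil2D/\eta\rceil.$$
Sample $Dm$ edges of $G$ independently and uniformly, and discard the others. Then delete all vertices of degree greater than $d$, and call the resulting graph $G'$. The degrees sum to at most $2Dm$, so at most $\eta m$ vertices are deleted.

In the Yes case, $\mathrm{is}(G')\ge(\frac12-3\eta)m$ for every sample.

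In the No case, a fixed set of at least $\delta m$ vertices spans no sampled edge with probability at most $\exp(-Dm\delta^C/2)\le e^{-m}$. A union bound over all vertex sets shows that $\mathrm{is}(G')\le\delta m$ with probability at least $1-(2/e)^m$.

Let $K=\lfloor\Delta/d\rfloor$. Since $d=(\ln\Delta)^{O_\eta(1)}$, we have $H_K=(1-o(1))\ln\Delta$. The market $M(G',\mathcal C_K)$ has maximum degree at most $dK\le\Delta$. By Proposition 1 and Observation 1, the Yes case gives
$$\mathrm{OPT}\ge(\tfrac12-3\eta)\,mK\,(H_K-1).$$
With the probability above, the No case gives
$$\mathrm{OPT}\le mK(1+\delta H_K)\le(1+\eta)\,mK.$$
Choose $\eta$ small in terms of $\varepsilon$, and then take $\Delta$ large. The ratio of the two bounds exceeds $(\frac12-\varepsilon)\ln\Delta$. An algorithm with that ratio would therefore decide the problem of Fact 3 in randomized polynomial time. ∎
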